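# Exact large-N theory of the out-of-time-ordered correlator of an impurity qubit in a bosonic Josephson junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the thermodynamic limit of the out-of-time-ordered correlator (OTOC) of one qubit coupled to $N$ two-mode bosons. For almost all couplings, we prove that its infinite-time average in any energy eigenstate is asymptotically an explicit combination of classical orbit averages. The formula gives the kink at the quantum phase transition (QPT), the peaks at excited state QPTs, and a cusp inside the ordered phase where no QPT occurs. At criticality we prove the finite size exponent $2/3$ and find the full scaling function, whose amplitude is twice the earlier estimate. We also show that revivals of the qubit OTOC scale with $t/N^{1/3}$. A single qubit can therefore measure the dynamical exponent, which the first minimum of its OTOC misses.

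## I. Introduction

Cold atom and trapped ion experiments can reverse the evolution of a many-particle system, and this has made OTOCs measurable [1]. Besides quantifying scrambling, OTOCs can serve as order parameters. Their long-time averages detect QPTs in Ising chains and the Lipkin-Meshkov-Glick (LMG) model [2], and in the Rabi and Dicke models [3]. They also detect excited state QPTs (ESQPTs) [4]. Dağ, Sun and Duan traced this ability to the ground-state term of an eigenstate expansion [5]. Wei, Sun and Hwang proposed scaling laws from which critical exponents can be extracted [6].

Mumford, Kirkby and O'Dell [7] found numerically that a single impurity qubit suffices. They studied

$$
F_n(t)=\langle\psi_n|\sigma_x(t)\,\sigma_x\,\sigma_x(t)\,\sigma_x|\psi_n\rangle,\qquad
\overline F_n=\lim_{T\to\infty}\frac1T\int_0^TF_n(t)\,dt, \tag{1}
$$

where $\sigma_x$ acts on the impurity and $|\psi_n\rangle$ is an energy eigenstate. They obtained $\overline F_0$ analytically for infinite boson interaction and fitted $1-\overline F_0\sim N^{-2/3}$ at criticality. Their attempt to extract the dynamical exponent from the qubit was unsuccessful. Later work reduced probe correlators to alternating boson evolutions when the qubit state is conserved [8], and examined thermal OTOCs in anisotropic Rabi and Dicke models [9]. To our knowledge, the limit of Eq. (1) at finite coupling has not been found.

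Here we find this limit throughout the spectrum and resolve the critical region in both coupling and time. The main results are Eqs. (7), (14), (15) and (16). Their proofs are in the appendices.

## II. Model

We use the Hamiltonian of Ref. [7], with $\hbar$ and the boson hopping energy set to one:

$$
H=N\left[\tfrac12\Lambda Z^2-X-g\sigma_x+wZ\sigma_z\right]. \tag{2}
$$

Here $(X,Y,Z)=2\mathbf S/N$, where $\mathbf S$ is the collective spin $N/2$ of the bosons. In the notation of Ref. [7], $g=J^a>0$ and $w=W/2>0$. The parity $\sigma_xe^{i\pi S_x}$ commutes with both $H$ and $\sigma_x$, and we take eigenstates of definite parity.

The qubit splitting is of order $N$, so the qubit is fast. Define

$$
r(z)=\sqrt{g^2+w^2z^2},\qquad c(z)=g/r,\qquad s(z)=wz/r .
$$

A $Z$-dependent rotation $R$ of the qubit turns $-g\sigma_x+wZ\sigma_z$ into $r(Z)\tau_3$, where the $\tau_j$ are Pauli matrices. It also gives

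$$
\sigma_x\to-c(Z)\tau_3+s(Z)\tau_1,\qquad \sigma_z\to s(Z)\tau_3+c(Z)\tau_1 . \tag{3}
$$

The two Born-Oppenheimer bands, $\tau_3=\alpha=\pm$, have Hamiltonians

$$
H_\alpha=N[V_\alpha(Z)-X],\qquad V_\alpha(z)=\tfrac12\Lambda z^2+\alpha r(z). \tag{4}
$$

Their classical energies on the unit sphere $p=(x,y,z)$ are $e_\alpha=V_\alpha(z)-x$. The corresponding flows $\Phi^\alpha_t$ obey

$$
\dot x=-2V_\alpha'y,\qquad \dot y=2z+2V_\alpha'x,\qquad \dot z=-2y .
$$

Parity acts as the mirror map $(x,y,z)\to(x,-y,-z)$.

Let $\bar c_\alpha(p)$ be the time average of $c(z)$ along the band-$\alpha$ orbit through $p$. For a periodic orbit of energy $e$,

$$
\bar c_\alpha=\frac{\int c(z)\,dz/y}{\int dz/y},\qquad y=\sqrt{1-z^2-[V_\alpha(z)-e]^2}, \tag{5}
$$

where the integrals run between the turning points.

The function $V_-(z)-\sqrt{1-z^2}$ is strictly convex in $z^2$. Hence $e_-$ has a unique minimum $p_0=(x_0,0,z_0)$, up to the mirror map. For $\Lambda\ge\Lambda_c=w^2/g-1$ it lies at $z_0=0$. For $\Lambda<\Lambda_c$ it is fixed by

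$$
\Lambda=\frac{w^2}{r_0}-\frac1{x_0},\qquad x_0=\sqrt{1-z_0^2}. \tag{6}
$$

A subscript $0$ on $r$, $c$ or $s$ denotes its value at $z_0\geq0$.

## III. Sensing the QPT with the qubit

For Lebesgue-almost every $(g,w,\Lambda)$, the ground-state OTOC satisfies

$$
\boxed{\;\lim_{N\to\infty}\overline F_0=\mathcal F_0\equiv c_0^4-2c_0s_0^2\,\bar c_+(p_0).\;} \tag{7}
$$

The infinite-time average is taken first, at fixed $N$, as in Ref. [7]. The first term is the ground-state contribution of Ref. [5]. The second arises because $\sigma_x$ can lift the system to the upper band, where $p_0$ is no longer an equilibrium.

Equation (7) can be rewritten as $1-\mathcal F_0=s_0^4+2c_0s_0^2(c_0+\bar c_+)$. Thus $\mathcal F_0=1$ exactly when $\Lambda\ge\Lambda_c$. Expanding Eq. (6) gives the kink at the transition,

$$
1-\mathcal F_0\sim\frac{8gw^2}{g^3+w^4}(\Lambda_c-\Lambda),\qquad \Lambda\uparrow\Lambda_c . \tag{8}
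$$

As $\Lambda\to-\infty$, energy conservation pins the upper orbit near a pole, so $\bar c_+-c_0\to0$. Then $\mathcal F_0\to g^2(g^2-2w^2)/(g^2+w^2)^2$, which is the limiting formula of Ref. [7].

Between these limits there is another singularity. Suppose $w^4\le g^3$, which includes the choice $J^a=W=1$ of Ref. [7]. Equation (6) gives

$$
e_+(p_0)-(g-1)=\frac{z_0^2}{2}\left[\frac{w^2}{r_0}+\frac{2w^2}{r_0+g}-\frac{1-x_0}{x_0(1+x_0)}\right]. \tag{9}
$$

The bracket falls from $2w^2/g$ to $-\infty$ with negative derivative as $z_0$ increases from $0$ to $1$. It therefore has one simple zero, at some $\Lambda_d<\Lambda_c$.

At this coupling, $V_+-\sqrt{1-z^2}$ takes the value $g-1$ at both $0$ and $z_0$. It is strictly convex in $z^2$ because $w^4\le g^3$, while $V_++\sqrt{1-z^2}$ is concave in $z^2$. It follows that $(1,0,0)$ is a saddle of the upper band and that $p_0$ lies on its separatrix. Nearby orbits spend a logarithmically long time at the saddle, where $c=1$. Hence

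$$
1-\bar c_+(p_0)\sim\frac{C}{\big|\ln|\Lambda-\Lambda_d|\big|},\qquad C>0 .
$$

So $\mathcal F_0$ has a downward cusp at $\Lambda_d$, although the ground-state energy density is analytic there. For $J^a=W=1$, Eqs. (6) and (9) give $\Lambda_d\approx-1.51$, compared with $\Lambda_c=-0.75$. The mechanism is the separatrix crossing known from mean-field quenches [10], with the OTOC itself performing the quench. A singularity of a ground-state OTOC therefore need not signal a QPT.

## IV. Backaction and equilibration

The upper orbit is visible before any time averaging. For every parameter choice, and every $t$ outside a discrete set,

$$
\lim_{N\to\infty}F_0(t)=c_0^4-2c_0s_0^2\,c\big(z(t)\big), \tag{10}
$$

where $z(t)$ is the $z$ coordinate of $\Phi_t^+(p_0)$. Away from separatrices this signal is periodic. In the thermodynamic limit, the backaction of the qubit thus produces regular motion with one degree of freedom. Averaging Eq. (10) gives Eq. (7) again, by dominated convergence, so the two limits commute for almost all couplings.

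Equation (10) alone does not prove Eq. (7). At fixed $N$, an infinite-time average is sensitive to exact resonances and to arbitrarily slow tunnelling. Appendix B controls both effects.

For an operator $O$, write $O_T=T^{-1}\int_0^TO(t)\,dt$, and let $O_\infty$ be its limit. We first prove that nontrivial resonances are absent for almost all couplings. The eigenstate expansion of Ref. [5] then reduces exactly to

$$
\overline F_n=2\sigma_{nn}\langle\psi_n|\sigma_x(\sigma_x)_\infty\sigma_x|\psi_n\rangle-\sigma_{nn}^4,
\qquad \sigma_{nn}=\langle\psi_n|\sigma_x|\psi_n\rangle. \tag{11}
$$

We then prove that, again for almost all couplings,

$$
\Big\|R^\dagger(\sigma_x)_\infty R-\bigoplus_{\alpha=\pm}\mathrm{Op}(-\alpha\bar c_\alpha)\Big\|\to0, \tag{12}
$$

where $\mathrm{Op}$ is coherent-state quantization. Because this is convergence in operator norm, it applies to every state, including states at separatrix energies.

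## V. Finite size scaling

Set $\Lambda=\Lambda_c-\mu N^{-2/3}$ with $\mu$ fixed, and let $\beta=w^4/g^3$. As in related fully connected models [11], the soft mode $q=N^{1/3}Z$ is governed by a quartic oscillator,

$$
h=-2\partial_q^2-\frac\mu2q^2+\frac{1+\beta}{8}q^4 . \tag{13}
$$

Denote its eigenvalues by $\epsilon_j$ and its eigenfunctions by $\chi_j$.

For each $\mu$ and almost every $(g,w)$,

$$
\boxed{\;\lim_{N\to\infty}N^{2/3}(1-\overline F_0)=\frac{4w^2}{g^2}\langle\chi_0|q^2|\chi_0\rangle .\;} \tag{14}
$$

At $\mu=0$ the right side is $4(w/g)^2[16/(1+\beta)]^{1/3}C_0$. Here $C_0\approx0.362$ is the ground-state value of $\langle\xi^2\rangle$ for $-\partial_\xi^2+\xi^4$ [12].

The proof also shows that $(1-\overline F_0)/(1-\sigma_{00})\to8$. The approximation $\overline F_0\approx\sigma_{00}^4$ used in Ref. [7] gives $4$ instead. It has the correct exponent, but the upper band supplies an equal contribution.

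We next consider the dynamical exponent. The first minimum of the qubit OTOC occurs at a time of order $1/N$ [7], which reflects the qubit splitting. The critical time scale appears in the revivals.

Let $F^z(t)$ be the ground-state OTOC with $\sigma_z$ in place of $\sigma_x$. Define

$$
\Omega_N=2\sqrt{\Lambda+1+w^2/g},\qquad A=\frac{2w^2}{g},\qquad a=\frac{(1-A)(3+A)-3\beta}{64}.
$$

Here $\Omega_N$ is the small-oscillation frequency of the upper band. Sample the OTOC at times

$$
t_N=\frac{2\pi k_N}{\Omega_N}+vN^{-1/3},\qquad k_N\in\mathbb N,\qquad t_N/N^{1/3}\to u .
$$

Then, for every $g$, $w$, $\mu$, $u$ and $v$,

$$
\boxed{\;|F^z(t_N)|\to\Psi(u,v)=\big|\langle\chi_0|e^{-i\mathcal V}e^{iuh}e^{-i\mathcal V}|\chi_0\rangle\big|,\qquad \mathcal V=\tfrac12vAq^2+uaq^4 .\;} \tag{15}
$$

The signal is of order one and requires no rescaling of the qubit coupling. It also depends nontrivially on $u$. If $a\ne0$, expansion at small $u$ gives

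$$
\Psi(u,0)^2=1-4a^2u^2\,\mathrm{Var}_{\chi_0}(q^4)+o(u^2).
$$

For $J^a=W=1$, one has $a=25/1024$. On the curve $a=0$, expansion in $v$ gives

$$
\Psi=1-\frac{A^2v^2}{4}\sum_{j>0}|\langle\chi_j|q^2|\chi_0\rangle|^2\,[1+\cos(\epsilon_j-\epsilon_0)u]+o(v^2),
$$

which displays critical excitation energies directly. In either case the revivals collapse as functions of $t/N^{1/3}$. The qubit alone therefore yields the dynamical exponent $1/3$, which Ref. [6] obtained from a collective operator.

## VI. Excited state phase transitions

Equation (7) is one case of a formula for the whole spectrum. The following holds for almost every $(g,w,\Lambda)$.

Any sequence of eigenstates with $N\to\infty$ has a subsequence that concentrates on one band $\alpha$ and one classical orbit $\mathcal O$, together with its mirror image. The orbit is periodic or a fixed point. Along this subsequence, $\overline F_n\to\mathcal F(\mathcal O)$, where

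$$
\boxed{\;1-\mathcal F(\mathcal O)=(1-\bar c_\alpha^{\,2})^2+2\bar c_\alpha\big\langle s^2\,(\bar c_++\bar c_-)\big\rangle_{\mathcal O}.\;} \tag{16}
$$

The brackets denote the time average over $\mathcal O$. The function $\bar c_\alpha$ is constant on $\mathcal O$, whereas $\bar c_{-\alpha}$ generally varies along it. If several inequivalent orbits share an energy, Eq. (16) gives a separate value for each.

Both terms are nonnegative. They vanish only if $z=0$ on all of $\mathcal O$, which singles out the fixed points $x=\pm1$. Those at $x=1$ have energies $N(\alpha g-1)$, the ESQPT energies identified in Ref. [7].

Suppose such a point is a saddle, with energy density $e_c$ and instability rate $\lambda$. A nearby orbit takes a time $\lambda^{-1}|\ln|e-e_c||+O(1)$ to traverse one loop of the separatrix. The first term of Eq. (16) is then of second order in the inverse logarithm, and

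$$
1-\mathcal F\sim\frac{2\lambda}{\big|\ln|e-e_c|\big|}\int_{\rm loop}s^2(1+\bar c_{-\alpha})\,dt .
$$

The ESQPT is therefore a cusp of height exactly one. Related singularities of ordinary eigenstate expectation values are discussed in Ref. [13].

## VII. Experimental considerations

All these correlators use only qubit operations, together with the reversal of $H$ discussed in Ref. [7]. They assume preparation of an eigenstate of the coupled system.

Equation (10) can be tested at times independent of $N$. Equation (15) requires coherence for a time of order $N^{1/3}$ and timing resolution finer than $N^{-1/3}$. Only the modulus of $F^z$ is needed, so its rapidly rotating phase need not be tracked.

## VIII. Discussion and conclusions

At large $N$, the long-time qubit OTOC is determined by classical motion on two energy surfaces. The lower surface fixes the ground-state transition. The upper surface supplies half of the critical signal, creates an additional cusp, and produces the revivals that reveal the dynamical exponent.

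Equations (7), (14) and (16) exclude a set of couplings of measure zero, which our proof does not identify. Equations (10) and (15) hold for all couplings. We have not obtained convergence rates or performed simulations. The analysis relies on a qubit splitting of order $N$ and does not exclude chaotic behaviour when the qubit and bosons have comparable frequencies.

## Appendix A: Decoupling the bands

We use a direct version of space-adiabatic perturbation theory [14]. Let $\mathcal S$ be the algebra of operator sequences whose norms, and the norms of each iterated commutator with $S_x,S_y,S_z$, are bounded in $N$. It contains $X$, $Y$, $Z$ and the qubit matrices. By Duhamel's formula and Fourier transformation, it also contains smooth functions of $Z$ and exponentials of its anti-Hermitian elements.

For $O\in\mathcal S$ and smooth $f$, the identity

$$
[e^{ikZ},O]=ik\int_0^1e^{ik\theta Z}[Z,O]e^{ik(1-\theta)Z}\,d\theta
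$$

gives

$$
[Nf(Z),O]\in f'(Z)[NZ,O]+N^{-1}\mathcal S,\qquad [NX,f(Z)]\in-2if'(Z)Y+N^{-1}\mathcal S. \tag{A1}
$$

Repeated commutation with $S_z$ also shows that $\langle m|O|m'\rangle$ decays faster than any power of $|m-m'|$ in the $S_z$ basis.

Put $H_d=H_+\oplus H_-$. Since $R$ is real orthogonal, $R^TR'$ is off-diagonal in the band index. Equation (A1) therefore gives $R^\dagger HR=H_d+D_0/N+M_0$, with $D_0\in\mathcal S$ band-diagonal and $M_0\in\mathcal S$ off-diagonal.

For Hermitian off-diagonal $M\in\mathcal S$, define the anti-Hermitian operator $G(M)=-\tau_3\{r(Z)^{-1},M\}/4$. Then

$$
[H_d,G(M)/N]\in-M+N^{-1}\mathcal S . \tag{A2}
$$

If the off-diagonal part of the Hamiltonian is $N^{-k}M_k$, conjugation by $\exp[N^{-k-1}G(M_k)]$ removes it and adds only terms in $N^{-k-1}\mathcal S$. Five steps give a unitary $U=R+O(1/N)$ with

$$
U^\dagger HU=\widetilde H+O(N^{-5}),\qquad \widetilde H=H_d+D/N, \tag{A3}
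$$

where $D\in\mathcal S$ is band-diagonal. Hence $\widetilde H$ describes the evolution up to $t=N^3$, and $H_d$ does so for $t=o(N)$. These estimates are uniform for $\Lambda$ in a bounded set.

For continuous $f$ on the sphere, let $\mathrm{Op}(f)=(N+1)\int f(p)|p\rangle\langle p|\,dp$, where $|p\rangle$ is a spin coherent state and $dp$ is normalized area. We use the standard facts [15]

$$
\|\mathrm{Op}(f)\|\le\max|f|,\qquad \|\mathrm{Op}(f)\mathrm{Op}(f_1)-\mathrm{Op}(ff_1)\|\to0 .
$$

Also $X=\mathrm{Op}(x)+o(1)$, and likewise for $Y$ and $Z$. By polynomial approximation, continuous functions of $Z$ or of $\widetilde H_\alpha/N$ equal the quantizations of their classical counterparts up to $o(1)$.

Rotational covariance of $\mathrm{Op}$ and Eq. (A1) give $i[H_\alpha,\mathrm{Op}(f)]=\mathrm{Op}(\dot f)+o(1)$ for smooth $f$. Integration gives Egorov's theorem on bounded time intervals,

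$$
e^{iH_\alpha t}\mathrm{Op}(f)e^{-iH_\alpha t}=\mathrm{Op}(f\circ\Phi^\alpha_t)+o(1), \tag{A4}
$$

and the same holds for $\widetilde H_\alpha$.

Along a subsequence, the expectations of $\mathrm{Op}(f)$ in any bounded sequence of vectors define a *limit measure* on each band. Vectors whose limit measures have disjoint supports are asymptotically orthogonal.

## Appendix B: Infinite-time averages

### 1. Absence of resonances

Fix $N$, $g$ and $\delta=\Lambda_c-\Lambda$. As $w\to\infty$,

$$
H/N=w^2Z^2/(2g)+wZ\sigma_z+O(1).
$$

In either parity sector, each eigenvalue $\zeta$ of $Z\sigma_z$ occurs once. The energies are therefore $N[w^2\zeta^2/(2g)+w\zeta+O(1)]$.

For large $w$, a relation $E_i+E_j=E_k+E_l$ forces both the sums and the sums of squares of the corresponding $\zeta$ values to agree. Hence $\{i,j\}=\{k,l\}$.

Form the product of $E_i+E_j-E_k-E_l$ over all distinct pairs $\{i,j\}\ne\{k,l\}$, allowing repeated indices within a pair. It is symmetric in the eigenvalues, so it is a polynomial in $w$. We have just shown that it is not identically zero. Thus only finitely many $w$ are resonant for each $N$, and almost all couplings are nonresonant for every $N$.

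Now expand

$$
F_n(t)=\sum_{j,k,l}e^{i(E_n-E_j+E_k-E_l)t}\sigma_{nj}\sigma_{jk}\sigma_{kl}\sigma_{ln}.
$$

Only the terms with $(j,l)=(n,k)$ or $(k,n)$ survive averaging. Subtracting their common term gives Eq. (11).

### 2. Reduction to a polynomial time

Finite-time equilibration bounds usually require information about energy gaps [16]. We avoid this by integrating over a coupling. Let $H=H^{(0)}+NgO$ in dimension $d$, with $H^{(0)}$ and $O$ Hermitian and independent of $g$. We claim that

$$
\int dg\,\|O_T-O_\infty\|_{\rm HS}^2\le\frac{2d^2\|O\|}{NT}, \tag{B1}
$$

where HS denotes the Hilbert-Schmidt norm.

The sum $\Sigma_n(g)$ of the lowest $n$ eigenvalues is concave, being a minimum of linear functions. Its slope is bounded in magnitude by $Nn\|O\|$. Wherever $E_n<E_{n+1}$, second-order perturbation theory gives

$$
-\Sigma_n''=2N^2\sum_{k\le n<l}\frac{|O_{kl}|^2}{E_l-E_k}.
$$

The integral of this expression is at most $2Nn\|O\|$. Every pair with $E_k<E_l$ appears for at least one such $n$. Summing over $n$ therefore gives

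$$
\int dg\sum_{E_k<E_l}\frac{|O_{kl}|^2}{E_l-E_k}\le\frac{d^2\|O\|}{2N}.
$$

Time averaging multiplies $|O_{kl}|^2$ by $\mathrm{sinc}^2[(E_l-E_k)T/2]$, which is at most $2/(T|E_l-E_k|)$. This proves Eq. (B1).

For $d=2(N+1)$, bounded $\|O\|$ and $T=N^3$, the right side of Eq. (B1) is summable over $N$. Consequently,

$$
\|O_{N^3}-O_\infty\|\to0\quad\text{for almost every }g. \tag{B2}
$$

### 3. Classical averages

The connected components of a level set $e_\alpha=e$ correspond to the finitely many intervals on which $|V_\alpha(z)-e|\le\sqrt{1-z^2}$. We call these intervals allowed and the remaining values of $z$ forbidden.

Fixed points satisfy $y=0$ and $z+V_\alpha'x=0$, so there are finitely many. These conditions are semialgebraic. Apart from finitely many values of $g$, the fixed points therefore lie on finitely many analytic branches.

Along a branch, $de_\alpha/dg=\alpha c(z)$. If two branches have equal energy on a set of positive measure, their energy derivatives agree, and hence so do their values of $|z|$. For almost every $g$, fixed points of equal energy in one band thus coincide or are mirror images. We restrict to such $g$.

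A component without fixed points is a periodic orbit. On any other component, the nonstationary orbits are nonrecurrent, so invariant measures live on its fixed points. In both cases all invariant probability measures on the component give $c$ the same mean, $\bar c_\alpha$.

Now let $p_j\to p$ and $T_j\to\infty$. Any limit of the time-averaged measures of the orbits from $p_j$ is invariant. It lies on the component of $p$, because nearby orbits cannot cross a forbidden interval. The averages of $c$ therefore tend to $\bar c_\alpha(p)$. By compactness, $\bar c_\alpha$ is continuous and the finite-time averages converge to it uniformly.

### 4. Absence of tunnelling up to $t=N^3$

Fix $\alpha$ and $e$. Choose an interval $I$ on which $|V_\alpha-e|\ge\sqrt{1-z^2}+3\varepsilon$. The off-diagonal entries of $X$ in the $S_z$ basis are $\frac12\sqrt{1-z^2}+o(1)$, uniformly. Hence, for large $N$, vectors $\phi$ supported in $I$ obey

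$$
|\langle\phi|\widetilde H_\alpha-E|\phi\rangle|\ge\varepsilon N\|\phi\|^2\qquad\text{when }|E/N-e|<\varepsilon .
$$

Let $\psi$ be a normalized eigenvector of $\widetilde H_\alpha$ in this energy window. Take smooth cutoffs $\eta_1,\eta_2$ supported in $I$, with $\eta_2=1$ near the support of $\eta_1$. Apply the inequality to $\eta_1(Z)\psi$. The commutator $[\widetilde H_\alpha,\eta_1(Z)]$ is bounded and its matrix elements decay rapidly, so

$$
\|\eta_1(Z)\psi\|\le CN^{-1}\|\eta_2(Z)\psi\|+O(N^{-\infty}).
$$

Iterating with nested cutoffs gives $\|\eta_1(Z)\psi\|=O(N^{-\infty})$, meaning smaller than every inverse power of $N$.

Now let $\eta$ be smooth, with $\eta'$ supported inside finitely many such intervals. Let $f$ be continuous and supported in $(e-\varepsilon,e+\varepsilon)$. Since there are at most $N+1$ eigenvectors,

$$
\|[\widetilde H_\alpha,\eta(Z)f(\widetilde H_\alpha/N)]\|=O(N^{-\infty}).
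$$

Consider the continuous functions whose quantizations are conserved up to $o(1)$, uniformly for $|t|\le N^3$. They form a closed algebra containing the constants and all these functions $\eta(z)f(e_\alpha)$. The latter are constant on components of level sets and separate distinct components. By the Stone-Weierstrass theorem, the algebra contains every continuous function that is constant on components. In particular, it contains $\bar c_\alpha$.

### 5. Proof of Eq. (12)

Work in the frame defined by $U$, and first average $\sigma_x$ over a fixed time $T_0$. By Eq. (A2), its off-diagonal part is a time derivative of an $O(1/N)$ operator, up to $O(1/N)$. Its average therefore vanishes as $N\to\infty$.

By Eq. (A4) and part 3, the averaged diagonal part differs from $\bigoplus_\alpha\mathrm{Op}(-\alpha\bar c_\alpha)$ by at most $\varepsilon(T_0)+o(1)$, where $\varepsilon(T_0)\to0$ as $T_0\to\infty$.

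Average once more, over the time $N^3$. This does not increase the error, and part 4 shows that the limiting operator changes by only $o(1)$. The double average differs from $(\sigma_x)_{N^3}$ by $O(T_0/N^3)$. Let $N\to\infty$ and then $T_0\to\infty$. Equation (B2), with $O=-\sigma_x$, completes the proof.

## Appendix C: Derivation of Eqs. (7), (10) and (16)

Take a subsequence of eigenstates for which $E_n/N$, $\sigma_{nn}$ and the limit measure $\rho$ converge. The measure lies at the limiting energy and is invariant by Eq. (A4).

Since $(\sigma_x)_\infty\psi_n=\sigma_{nn}\psi_n$, Eq. (12) shows that $-\alpha\bar c_\alpha=\lim\sigma_{nn}$ on the support of $\rho$. This quantity has opposite signs on the two bands. Within one band and at one energy, components that are not mirror images occupy disjoint ranges of $|z|$. They have different $\bar c_\alpha$, because $c$ decreases strictly with $|z|$. Thus $\rho$ lives on one orbit $\mathcal O$ and its mirror image.

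By Eq. (3), $\sigma_x\psi_n$ has limit measure $c^2\rho$ on band $\alpha$ and $s^2\rho$ on band $-\alpha$. Equations (11) and (12) give

$$
\overline F_n\to2\bar c_\alpha^{\,2}\langle c^2\rangle_{\mathcal O}-2\bar c_\alpha\langle s^2\bar c_{-\alpha}\rangle_{\mathcal O}-\bar c_\alpha^{\,4}.
$$

Using $c^2=1-s^2$ gives Eq. (16). For the ground state, the variational principle gives $E_0/N\to\min e_-$. Hence $\mathcal O=\{p_0\}$, which proves Eq. (7).

To prove Eq. (10), replace $H$ by $H_d$ using Eq. (A3). Let $\psi$ be the lower-band part of the ground state. Up to $o(1)$, $F_0(t)$ is the sum of the eight terms

$$
e^{iE_0t}\langle\psi|\sigma^{-,\alpha_1}e^{-iH_{\alpha_1}t}\sigma^{\alpha_1,\alpha_2}e^{iH_{\alpha_2}t}\sigma^{\alpha_2,\alpha_3}e^{-iH_{\alpha_3}t}\sigma^{\alpha_3,-}|\psi\rangle ,
$$

where $\sigma^{\alpha,\alpha}=-\alpha c(Z)$ and $\sigma^{\alpha,-\alpha}=s(Z)$. If $z_0=0$, only $(-,-,-)$ contributes, and it tends to one.

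Suppose $z_0>0$. The sequence $(-,-,-)$ gives $c_0^4$. By Eq. (A4), the sequences $(-,+,+)$ and $(+,+,-)$ give $-c_0s_0^2c(z(\pm t))$. These are equal because $p_0$ has $y=0$.

Each remaining term vanishes unless $\Phi_t^{\alpha_1}\Phi_{-t}^{\alpha_2}\Phi_t^{\alpha_3}(p_0)$ equals $p_0$ or its mirror image. This curve is analytic in $t$. Its initial velocity is $-1$, $1$ or $2$ times the upper-band velocity at $p_0$, whose $y$ component is $4r'(z_0)x_0\ne0$. The exceptional times are therefore discrete, which proves Eq. (10).

## Appendix D: The critical region

### 1. Ground state

We use the Holstein-Primakoff representation along $x$. With a boson operator $b$ and $\hat n=b^\dagger b$,

$$
X=1-2\hat n/N,\qquad Z=N^{-1/2}\big[(1-\hat n/N)_+^{1/2}\,b+\text{h.c.}\big].
$$

The physical subspace $\hat n\le N$ is invariant. On its complement $Z=0$, so that complement contains no low-energy states.

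Put $Q=b+b^\dagger$, $P=(b-b^\dagger)/2i$ and $A_\alpha=\Lambda+1+\alpha w^2/g$. Taylor expansion gives

$$
H_\alpha=N(\alpha g-1)-1+I_\alpha+K_\alpha/N+\mathcal R_\alpha,\qquad I_\alpha=2P^2+\tfrac12A_\alpha Q^2 . \tag{D1}
$$

The remainder obeys $\|\mathcal R_\alpha\phi\|\le CN^{-2}\|(1+\hat n)^3\phi\|$. The operator $K_\alpha$ is a polynomial in $Q,P$ whose part of highest degree is

$$
\tfrac12(1-A_\alpha)Q^2(Q^2/4+P^2)-\alpha\beta Q^4/8 .
$$

Identify states with functions of $q=N^{-1/6}Q$ by a unitary dilation. For a fixed Schwartz function $f(q)$, we have $\|\hat n^kf\|=O(N^{k/3})$. Since $A_-=-\mu N^{-2/3}$, Eq. (D1) shows that

$$
h_N\equiv N^{1/3}[H_-+N(1+g)+1]\quad\text{satisfies}\quad h_Nf\to hf .
$$

Schwartz functions form a core for $h$. The Trotter theorem [17] therefore gives $e^{iuh_N}\to e^{iuh}$ strongly, locally uniformly in $u$.

On the physical subspace, $X^2+Y^2+Z^2=1+2/N$. This yields the exact identity

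$$
h_N=\frac{N^{4/3}}2\left[Y^2+(1-X)^2+\frac{(r(Z)-g)^2}{g}\right]-\frac\mu2N^{2/3}Z^2 . \tag{D2}
$$

Because $NZ^2\le C(1+\hat n)$, a normalized state $\phi$ of bounded $h_N$ energy has $\|\hat n\phi\|=O(N^{1/3})$ and $\|Y\phi\|=O(N^{-2/3})$. On this subspace, $Y$ differs from $\pm2P/\sqrt N$ by an operator bounded by $C(1+\hat n)/N$. The same holds for $Z$ and $Q/\sqrt N$. Hence $\|q^2\phi\|$ and $\|\partial_q\phi\|$ are bounded. Such states are precompact in the norm $\|(1+|q|)\phi\|$.

Equation (A3) and the inequality $H_+\ge H_-+2Ng$ imply that the exact ground state has an upper-band part of norm $O(1/N)$. Its lower-band part $\phi_N$ obeys $\|(H_--E_0)\phi_N\|=O(1/N)$.

Using $\chi_0$ as a trial state bounds the limiting scaled energy above by $\epsilon_0$. Testing the eigenvalue equation against Schwartz functions shows that every limit of $\phi_N$ is an eigenfunction of $h$. It must therefore be $\chi_0$, up to a phase. With that phase fixed,

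$$
\phi_N\to\chi_0,\qquad N^{1/3}Z\phi_N\to q\chi_0,\qquad \|Z^2\phi_N\|=O(N^{-2/3}). \tag{D3}
$$

### 2. Proof of Eq. (14)

Let $\kappa=w/g$. Since $c(z)=1-\kappa^2z^2/2+O(z^4)$, Eq. (D3) gives

$$
1-\sigma_{00}=\tfrac12\kappa^2N^{-2/3}\big[\langle\chi_0|q^2|\chi_0\rangle+o(1)\big]. \tag{D4}
$$

Let $\varphi$ be the normalization of $(\sigma_x-\sigma_{00})\psi_0$. Equation (11) becomes

$$
\overline F_0=\sigma_{00}^4+2\sigma_{00}(1-\sigma_{00}^2)\langle\varphi|(\sigma_x)_\infty|\varphi\rangle . \tag{D5}
$$

By Eqs. (3) and (D3), $\varphi$ converges to the normalized function $q\chi_0$ on the upper band. It is thus concentrated at $(1,0,0)$, the unique minimum of $e_+$ at criticality. Conservation of band and energy, from Eq. (A3), keeps it there for $t\le N^3$.

To reach infinite time while staying in the critical region, vary $g$ at fixed $\kappa$ and $\mu$. Then

$$
H/N=gB-X-\tfrac12(1+\mu N^{-2/3})Z^2,\qquad B=\tfrac12\kappa^2Z^2-\sigma_x+\kappa Z\sigma_z .
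$$

At the minimum of the upper band, $B=1$. Equation (B2) therefore gives $\langle\varphi|B_\infty|\varphi\rangle\to1$ for almost every $g$.

The conserved energy density tends to $g-1$. Hence the infinite-time average of $\langle X+Z^2/2\rangle$ tends to one. But

$$
1-X-Z^2/2=\tfrac12(1-X)^2+\tfrac12Y^2-1/N,
$$

so the average of $\langle X\rangle$ tends to one and that of $\langle Z^2\rangle$ tends to zero. The definition of $B$ now implies $\langle\varphi|(\sigma_x)_\infty|\varphi\rangle\to-1$.

Equation (D5) gives $1-\overline F_0\sim8(1-\sigma_{00})$. Together with Eq. (D4), this proves Eq. (14).

### 3. Proof of Eq. (15)

The oscillator $I_+$ has level spacing $\Omega_N$. Let $\overline K$ be the average of $K_+$ over its evolution. It is a quadratic polynomial in $I_+$.

On a classical orbit of amplitude $Q_m$, where $Q_m^2=2I_+/A_+$, the averages of $Q^4$ and $Q^2P^2$ are $3Q_m^4/8$ and $A_+Q_m^4/32$. Consequently,

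$$
\overline K=(a+o(1))(2I_+/A_+)^2+O(1+I_+).
$$

Expanding in the ladder operators of $I_+$ gives a quartic polynomial $L$ with $[I_+,L]=\overline K-K_+$. Set

$$
H'=I_++K_+/N+\mathcal R_+,\qquad H''=I_++\overline K/N .
$$

Then

$$
H'(1+L/N)-(1+L/N)H''=N^{-2}(K_+L-L\overline K)+\mathcal R_+(1+L/N).
$$

Apply this identity to $e^{-iH''t}f$, with $f(q)$ Schwartz. The moments of $I_+$ are conserved and are comparable to those of $\hat n$. The right side therefore has norm $O(N^{-2/3})$, while the correction $L/N$ contributes $O(N^{-1/3})$. Duhamel's formula gives

$$
\|(e^{-iH't}-e^{-iH''t})f\|=O(N^{-1/3})\qquad\text{for }t=O(N^{1/3}).
$$

At $t=t_N$, the complete harmonic periods contribute only a phase. Moreover, $N^{-1/3}I_+\to Aq^2/2$ on Schwartz functions, and hence in the strong resolvent sense. It follows that $e^{-iH_+t_N}\to e^{-i\mathcal V}$ strongly, up to a scalar phase. Part 1 similarly gives $e^{iH_-t_N}\to e^{iuh}$, up to a phase.

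On any fixed function of $q$, Eq. (3) gives $\sigma_z\to\tau_1$. Each $\sigma_z$ in $F^z$ therefore switches the band. Since $t_N=o(N)$, Eq. (A3) applies, and the three successive evolutions converge to $e^{-i\mathcal V}$, $e^{iuh}$ and $e^{-i\mathcal V}$. Taking the modulus and using Eq. (D3) proves Eq. (15).
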